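\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Comp}{\mathit{Comp}}
\newcommand{\pr}{\mathit{pr}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title{Convolution in the string topology of classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group whose classifying space has polynomial
cohomology over a field $\K$. Kuribayashi and Menichi computed the
Batalin-Vilkovisky algebra $H^{*+\dim G}(LBG;\K)$. We give a short proof of their
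theorem by writing the product as a convolution integral. We recover their
isomorphism with $HH^*(H_*(G),H_*(G))$ away from characteristic $2$, and its failure
modulo $2$ for $SO(3)$ and $G_2$. The same proof shows that the underlying
Gerstenhaber algebras are isomorphic in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}

The shifted homology of the free loop space of a closed oriented manifold is a
Batalin-Vilkovisky (BV) algebra, by work of Chas and Sullivan~\cite{CS}. For a compact
connected Lie group $G$ of dimension $d$, Chataur and Menichi~\cite{CM} built a
counterpart on $\bH^*(LBG):=H^{*+d}(LBG;\K)$. Its product $\odot$ is the
\emph{dual of the loop coproduct}, and its operator $\Delta$ comes from rotating
loops. The signs were settled by Kuribayashi and Menichi~\cite{KM}. For the
existence of a unit, see also Hepworth and Lahtinen~\cite{HL} and Grodal and
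Lahtinen~\cite{GL}.

Assume that $H^*(BG;\K)$ is a polynomial algebra. The main theorem of~\cite{KM}, their
Theorem~3.1, determines $\odot$ recursively by four formulas. From it they derive the
following description of the BV algebra.
\begin{itemize}
\item[(a)] As an algebra, $\bH^*(LBG)$ is $H^*(BG)\otimes H_{-*}(G)$
\cite[Theorems 4.3 and 5.8]{KM}.
\item[(b)] As a BV algebra it is $HH^*(H_*(G),H_*(G))$, provided that $\ch\K\neq2$ or
that the operation $\Sq_1y=\Sq^{|y|-1}y$ vanishes on $H^*(BG)$ \cite[Theorem 6.2]{KM}.
\item[(c)] Over $\F_2$ these two BV algebras are not isomorphic for $SO(3)$ and $G_2$,
although for $SO(3)$ the Gerstenhaber algebras are \cite[Theorem 6.3]{KM}.
\end{itemize}

We prove the four formulas and (a), (b), (c) from the definition of $\odot$. The
starting point is a closed formula (Theorem~\ref{main}),
$$
a\odot b=\pm\int a(t)\,b(x-t)\,dt ,
$$
in which the integral extracts a top coefficient. We then treat $\odot$ like any
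convolution. By Taylor's formula, convolution with $a$ is a differential operator with
constant coefficients. There is a Dirac class $\I$, which is a unit. So the algebra
is the algebra of these operators. A change of variables then puts $\Delta$ in the form
$J^{-1}\Delta_0J$, where $\Delta_0$ is the standard BV operator and $J$ is a Jacobian
(Theorem~\ref{structure}).

The topological facts behind the closed formula are the ones behind the four formulas
in~\cite{KM}, and that step is short there too. Most of the saving comes afterwards.
The proofs of (a), (b), (c) in~\cite{KM} take associativity, commutativity and the BV
identity from a homological conformal field theory. Modulo $2$ they also need inductions
on monomials, tables for $SO(3)$ and $G_2$, and a system of equations in eight unknowns.
We use none of this: the BV axioms are among our conclusions, and the non-isomorphism in
(c) reduces to one determinant of size $2$ and one of size $3$. We also obtain the
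Gerstenhaber isomorphism whenever $H^*(BG)$ is polynomial, which is conjectured
in~\cite{KM}. We do not treat the results of~\cite{KM} on groups with non-polynomial
$H^*(BG)$, nor those on the loop product.

Several ingredients are due to others. The cup product on $H^*(LBG)$ was computed by
Kuribayashi~\cite{Ku}, and we follow the argument of Kishimoto and Kono~\cite{KK},
as~\cite{KM} does. Lemma~\ref{additive} is Tamanoi's~\cite{Ta}. The view of $\odot$ as
a mixture of the cup product of $BG$ and the Pontryagin product of $G$ appears
in~\cite{MeVdB,GL}. Our integral is Berezin's, and the odd Fourier transform, which
turns the de Rham differential into $\Delta_0$, is classical in characteristic zero;
see~\cite{Mn}. The determinant in Lemma~\ref{dirac} is a familiar device for complete
intersections~\cite{Wi}. Finally, the idea of separating two BV algebras by asking
whether $1\in\operatorname{Im}\Delta$ is taken from~\cite{KM}.

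The paper is arranged as follows.

Section 2: We recall the definitions of $\odot$ and $\Delta$.

Section 3: We prove the convolution formula and read off the four formulas.

Section 4: We identify the BV algebra over any field, with $SO(3)$ and $G_2$ as
examples.

Section 5: We compare it with Hochschild cohomology.

\section{The dual of the loop coproduct and the BV operator}

Coefficients lie in a field $\K$. Degrees are cohomological, so that $H_n$ has degree
$-n$, and juxtaposition of cohomology classes is the cup product. Let $X$ be a simply
connected space with $H^*(\Omega X)$ finite dimensional, of top degree $d$. Fix an
orientation $\tau:H^d(\Omega X)\cong\K$. For $X=BG$ we have $\Omega X\simeq G$ and
$d=\dim G$.

Let $E=LX\times_XLX$ be the space of pairs of loops with a common base point. It has
three maps $\pr_1,\pr_2,\Comp:E\to LX$ over $X$, namely the projections and the
composition of loops. Up to homotopy, $\Comp$ is an orientable fibration~\cite{CM} with
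fibre $\iota:\Omega X\to E$, $\gamma\mapsto(\gamma,\gamma^{-1})$. Let
$\Comp^!:H^*(E)\to H^{*-d}(LX)$ be integration along the fibre. We need only its two
standard properties, the projection formula and the normalization:
\begin{equation}\label{gysin}
\Comp^!(z\,\Comp^*a)=\Comp^!(z)\,a,\qquad
\Comp^!(z)=\tau(\iota^*z)\,1\ \text{ if }|z|=d .
\end{equation}
The product on $\bH^*(LX)=H^{*+d}(LX)$ is defined by
\begin{equation}\label{defprod}
a\odot b=(-1)^{d(d-|a|)}\,\Comp^!(\pr_1^*a\;\pr_2^*b),
\end{equation}
where $|a|$ is the unshifted degree. This is the product $m(a\otimes b)$ of~\cite{KM},
with the same signs. (The projection formula is written there with $\Comp^*a$ on the
left, where it carries the Koszul sign $(-1)^{d|a|}$.)

Let $\Gamma:S^1\times LX\to LX$ be the rotation and let $u\in H^1(S^1)$ be the
fundamental class. The operator $\Delta$ is defined by
\begin{equation}\label{defdelta}
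\Gamma^*a=1\times a-u\times\Delta a .
\end{equation}
It is a derivation of the cup product because $\Gamma^*$ is multiplicative, and
$\Delta^2=0$ because $\Gamma$ is an action. Modulo $2$ it commutes with the Steenrod
squares, by the Cartan formula. We regard classes on $X$ as classes on $LX$ and on $E$
through evaluation at the base point.

\begin{lem}[{\cite[proof of Theorem 4.2]{Ta}}]\label{additive}
For $y\in H^*(X)$ we have $\Comp^*\Delta y=\pr_1^*\Delta y+\pr_2^*\Delta y$.
\end{lem}
\begin{proof}
Let $u_1,u_2\in H^1(S^1\vee S^1)$ be the classes of the two circles. The evaluation map
$(S^1\vee S^1)\times E\to X$ pulls $y$ back to
$$1\times y-u_1\times\pr_1^*\Delta y-u_2\times\pr_2^*\Delta y,$$
as one sees by restricting to each circle and using~\eqref{defdelta}. Pull this back
along the pinch map $S^1\to S^1\vee S^1$. Both $u_1$ and $u_2$ become $u$, and
by~\eqref{defdelta} the result is $1\times y-u\times\Comp^*\Delta y$.
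\end{proof}

\section{Convolution and the main theorem}

From now on $X$ is any simply connected space whose cohomology is a polynomial algebra
$R=\K[y_1,\dots,y_N]$, with $N\geq1$. Put $x_i=\Delta y_i$. For
$I\subset\{1,\dots,N\}$ let $x_I$ be the product of the $x_i$, $i\in I$, in increasing
order, and put $\omega=x_1\cdots x_N$. Either $\ch\K=2$ or all the $y_i$ have even
degree. So signs may always be computed as if the $y_i$ were even and the $x_i$ odd.

By~\eqref{defdelta}, $x_i$ restricts on $\Omega X$ to the cohomology suspension of $y_i$,
up to sign. Borel's theorem \cite[Chapter VII, Corollary 2.8(2)]{MT} says that the
square-free monomials in these suspensions form a basis of $H^*(\Omega X)$. Hence
$d=|\omega|$, and by the Leray-Hirsch theorem
$$H^*(LX)=\bigoplus_I R\,x_I .$$
We orient $\Omega X$ by $\tau(\omega|_{\Omega X})=1$.

Put $q_i=\Sq^{|y_i|-1}y_i$ if $\ch\K=2$, and $q_i=0$ otherwise. (The squares are extended
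from $\F_2$ to $\K$ by $\Sq^k(\lambda a)=\lambda^2\Sq^ka$.) Let $C=(c_{ij})$ be the
matrix $(\partial q_i/\partial y_j)$. In characteristic $2$ we have
$x_i^2=\Sq^{|x_i|}\Delta y_i$, and otherwise $x_i^2=0$. In both cases
\begin{equation}\label{square}
x_i^2=\Delta q_i=\sum_jc_{ij}x_j .
\end{equation}
This determines the cup product. The derivation $\Delta$ is determined by
$\Delta y_i=x_i$ and $\Delta x_i=0$.

Write $\int a\in R$ for the coefficient of $\omega$ in a class $a$. Think of $a$ as a
function $a(x)$ of $x_1,\dots,x_N$ with coefficients in $R$, and let $t_1,\dots,t_N$ be a
second copy of these variables. Define $b(x-t)$ by writing $b$ in the basis $(x_I)$ and
replacing each $x_i$ by $x_i-t_i$. Integrate in $t$ by the rule
\begin{equation}\label{rule}
\int a(t)\,b(x)\,dt=\Bigl(\int a\Bigr)\,b .
\end{equation}

\begin{thm}\label{main}
For all $a,b\in H^*(LX)$,
\begin{equation}\label{conv}
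a\odot b=(-1)^{d(d-|a|)}\int a(t)\,b(x-t)\,dt .
\end{equation}
In particular the four formulas of \cite[Theorem 3.1]{KM} hold:
\begin{enumerate}
\item $a\odot(x_ib)=(-1)^{|x_i|(|a|-d)}x_i(a\odot b)-(-1)^{d|x_i|}(ax_i)\odot b$.
\item If $(i_1,\dots,i_l,j_1,\dots,j_m)$ is a permutation of $(1,\dots,N)$ with
signature $\varepsilon$, then
$(x_{i_1}\cdots x_{i_l})\odot(x_{j_1}\cdots x_{j_m})=(-1)^{Nm+m}\varepsilon$.
\item If these indices are distinct and $l+m<N$, the same product is zero.
\item $(-1)^{|Q|(|a|-d)}(Pa)\odot(Qb)=PQ\,(a\odot b)$ for $P,Q\in R$.
\end{enumerate}
\end{thm}

\begin{proof}
Interpret the symbols in $H^*(E)$ by setting $a(t)=\pr_1^*a$ and $a(x)=\Comp^*a$. The
three pull-backs are maps of $R$-algebras, and $\pr_2^*x_i=x_i-t_i$ by
Lemma~\ref{additive}. Hence $\pr_2^*b=b(x-t)$.

If $I\neq\{1,\dots,N\}$, then $\Comp^!(t_I)$ has negative degree and vanishes. Also
$\Comp^!(t_1\cdots t_N)=1$ by~\eqref{gysin}, since $\pr_1\circ\iota$ is the inclusion of
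$\Omega X$. By the projection formula, $\Comp^!$ therefore obeys the
rule~\eqref{rule}. So~\eqref{conv} is the definition~\eqref{defprod}.

For (1), use $(x_ib)(x-t)=(x_i-t_i)\,b(x-t)$. Moving $x_i$ to the left of $a(t)$ and of
the integral costs $(-1)^{|x_i|(|a|-d)}$. Absorbing $t_i$ into $a(t)$ changes the sign in
front of~\eqref{conv} by $(-1)^{d|x_i|}$. In (2) and (3), the integrand is square-free
in $t$, and its longest term in $t$ is $(-1)^mt_{i_1}\cdots t_{i_l}t_{j_1}\cdots t_{j_m}$.
In (2) the sign in front is $(-1)^{Nm}$. Finally~\eqref{conv} is $R$-bilinear, and the
sign in (4) equals $1$ in $\K$.
\end{proof}

\section{The BV algebra over any field}

Let $\xi_i$ be the $R$-linear operator of degree $-|x_i|$ on $H^*(LX)$ given by
$$\xi_i\cdot x_I=0,\qquad \xi_i\cdot(x_ix_I)=x_I\qquad(i\notin I).$$
These operators anticommute and have square zero. So $H^*(LX)$ is a module over the
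graded commutative algebra
$$\D=R\otimes\Lambda(\xi_1,\dots,\xi_N).$$
This module is free on the one generator $\omega$, because
$\xi_I\cdot\omega=\pm x_{I^c}$, where $I^c$ is the complement of $I$. Define
$$
v_i=y_i+q_i\xi_i,\qquad
J=\det\Bigl(\frac{\partial v_i}{\partial y_j}\Bigr)=\det(\delta_{ij}+c_{ij}\xi_i),\qquad
\I=J\cdot\omega .
$$
Then $|v_i|=|y_i|$ and $|J|=0$. Under the hypothesis
\begin{equation}\tag{H}
\ch\K\neq2,\quad\text{or}\quad \Sq_1y_i=0\text{ for all }i,
\end{equation}
we simply have $v_i=y_i$, $J=1$ and $\I=\omega$.

The ideal $(\xi_1,\dots,\xi_N)$ is nilpotent, so $J$ is invertible. The substitution
$y_i\mapsto v_i$, $\xi_i\mapsto\xi_i$ is the identity on the successive quotients of the
powers of this ideal, so it is an automorphism. Thus
$\D=\K[v_1,\dots,v_N]\otimes\Lambda(\xi_1,\dots,\xi_N)$. In the coordinates $(v,\xi)$, put
$$\Delta_0=\sum_i\frac{\partial}{\partial v_i}\frac{\partial}{\partial\xi_i}.$$
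This is the standard BV operator: $\Delta_0^2=0$, and the associated bracket
$$\{f,g\}=(-1)^{|f|}\Delta_0(fg)-(-1)^{|f|}(\Delta_0f)g-f\Delta_0g$$
is a derivation in each variable.

\begin{thm}\label{structure}
The map $\Theta:\D\to(\bH^*(LX),\odot)$, $f\mapsto f\cdot\I$, is an isomorphism of graded
algebras, and
$$\Theta^{-1}\Delta\Theta(f)=J^{-1}\Delta_0(Jf)=\Delta_0f+J^{-1}\{J,f\}.$$
Consequently $\bH^*(LX)$ is a BV algebra with unit $\I$. It is isomorphic to
$(\D,\Delta_0)$ as a Gerstenhaber algebra, and under {\rm(H)} as a BV algebra.
\end{thm}

The proof needs two lemmas. The first says that $\I$ is a Dirac function at $x=0$.

\begin{lem}\label{dirac}
We have $\int\I=1$ and $x_i\I=0$ for all $i$. If $\ch\K=2$, then
$\I=\det(\diag(x_1,\dots,x_N)+C)$.
\end{lem}
\begin{proof}
If $\ch\K\neq2$, then $\I=\omega$ and $x_i^2=0$. Let $\ch\K=2$, so that $H^*(LX)$ is a
commutative ring, and put $M=\diag(x_1,\dots,x_N)+C$. Expansion in the principal minors of
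$C$ gives $J=\sum_I\det(C_I)\,\xi_I$ and $\det M=\sum_I\det(C_I)\,x_{I^c}$. Hence
$\I=\det M$ and $\int\I=1$. By~\eqref{square}, $M$ kills the column vector $(x_j)$.
Multiplying by the adjugate of $M$ gives $(\det M)\,x_j=0$.
\end{proof}

\begin{lem}\label{derham}
For all $f\in\D$ we have $\Delta(f\cdot\omega)=(\Delta_0f)\cdot\omega$.
\end{lem}
\begin{proof}
If $\ch\K\neq2$, then $\Delta=\sum_ix_i\,\partial/\partial y_i$. The operator identity
$x_i\xi_j+\xi_jx_i=\delta_{ij}$ and the relation $x_i\omega=0$ give
$x_i(f\cdot\omega)=(\partial f/\partial\xi_i)\cdot\omega$, and the claim follows.

Let $\ch\K=2$. We may take $f=f_1\cdots f_N$, where $f_i$ is a monomial in $v_i$ and
$\xi_i$. Since $f_i\in R+R\xi_i$, the class $f\cdot\omega$ is the cup product of the
classes $f_i\cdot x_i$. Both $\Delta$ and $\Delta_0$ act on these products one factor at a
time. So it suffices to show that $\Delta(f_i\cdot x_i)=(\Delta_0f_i)\cdot x_i$. Drop the
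index $i$. We have
$$v^n\xi\cdot x=y^n,\qquad v^n\cdot x=y^nx+ny^{n-1}q .$$
Since $n(n-1)=0$ in $\K$ and $\Delta q=x^2$, it follows that
\[
\Delta(v^n\xi\cdot x)=ny^{n-1}x=nv^{n-1}\cdot x,\qquad
\Delta(v^n\cdot x)=ny^{n-1}(x^2+\Delta q)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
The map $\Theta$ is bijective, because $\omega$ is a free generator and $J$ is invertible.

Expanding a product of distinct factors $x_i-t_i$ gives Taylor's formula
$$b(x-t)=\sum_I\epsilon_I\,t_I\,(\xi_I\cdot b)(x),\qquad\epsilon_I=(-1)^{\#I(\#I+1)/2}.$$
So~\eqref{conv} reads
\begin{equation}\label{fourier}
a\odot b=\Phi(a)\cdot b,\qquad\text{where}\quad
\Phi(a)=(-1)^{d(d-|a|)}\sum_I\epsilon_I\Bigl(\int ax_I\Bigr)\xi_I\in\D .
\end{equation}
Next apply $\pr_2^*$ to $x_i\I=0$. We get $(x_i-t_i)\,\I(x-t)=0$ in $H^*(E)$, and therefore
$$a(t)\,\I(x-t)=a(x)\,\I(x-t)=(-1)^{d|a|}\,\I(x-t)\,a(x).$$
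Since $\int\I=1$, we have $\int\I(x-t)\,dt=(-1)^N=(-1)^d$ in $\K$. The signs
in~\eqref{conv} cancel, and $a\odot\I=a$. By~\eqref{fourier} this says that
$\Theta\Phi(a)=a$. Hence $\Phi=\Theta^{-1}$, and
$$\Theta(f)\odot\Theta(g)=f\cdot(g\cdot\I)=\Theta(fg).$$

We turn to $\Delta$. Lemma~\ref{derham} gives
$$\Delta\Theta(f)=\Delta(Jf\cdot\omega)=\Delta_0(Jf)\cdot\omega
=\Theta\bigl(J^{-1}\Delta_0(Jf)\bigr).$$
We have $x_i\Delta\I=-\Delta(x_i\I)=0$, so $\Phi(\Delta\I)=\pm\int\Delta\I$. This element
of $R$ has degree $-1$ and is zero. Thus $\Delta\I=0$, that is, $\Delta_0J=0$. It follows
that $J^{-1}\Delta_0(Jf)=\Delta_0f+J^{-1}\{J,f\}$. This operator has square zero and
differs from $\Delta_0$ by a derivation. So it is a BV operator with the same bracket as
$\Delta_0$. Under (H) it equals $\Delta_0$.
\end{proof}

\begin{ex}\label{examples}
Let $\K=\F_2$, and index $y_i,q_i,v_i,\xi_i$ by the degree of $y_i$. We have
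$H^*(BSO(3))=\F_2[y_2,y_3]$ and $H^*(BG_2)=\F_2[y_4,y_6,y_7]$. The generators are the
nonzero Stiefel-Whitney classes of positive degree of the representations of dimension
$3$ and $7$; see~\cite{MT}. Wu's formula $\Sq^{k-1}w_k=\sum_{0\le i<k}w_iw_{2k-1-i}$ gives
$$(q_2,q_3)=(y_3,\;y_2y_3),\qquad(q_4,q_6,q_7)=(y_7,\;y_4y_7,\;y_6y_7).$$
Hence
$$
C_{SO(3)}=\begin{pmatrix}0&1\\y_3&y_2\end{pmatrix},\qquad
C_{G_2}=\begin{pmatrix}0&0&1\\y_7&0&y_4\\0&y_7&y_6\end{pmatrix},
$$
with determinants $y_3$ and $y_7^2$. By Theorem~\ref{structure}, the two BV algebras
tabulated in \cite[Theorems 5.13 and 5.14]{KM} are $(\D,J^{-1}\Delta_0J)$ with
$$
J_{SO(3)}=1+v_2\xi_3,\qquad J_{G_2}=1+v_6\xi_7+v_7^2\,\xi_4\xi_6\xi_7 .
$$
\end{ex}

\section{Comparison with Hochschild cohomology}

Let $\Lambda$ be the Pontryagin algebra $H_*(\Omega X)$, which is $H_*(G)$ when $X=BG$.
Restricting Lemma~\ref{additive} to $\Omega X\times\Omega X$ shows that the $x_i$ are
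primitive in $H^*(\Omega X)$. The coproduct of $x_I$ is then the signed sum of the
$x_{I'}\otimes x_{I''}$ over all decompositions $I=I'\sqcup I''$. Dually, $\Lambda$ is the
exterior algebra $\Lambda(\xi_1,\dots,\xi_N)$. So $\D=H^*(X)\otimes H_{-*}(\Omega X)$, and
Theorem~\ref{structure} contains statement (a) of the introduction.

The coefficient of $\xi_1\cdots\xi_N$ is a nondegenerate graded trace on $\Lambda$, and it
identifies $\Lambda$ with its dual bimodule. For a finite dimensional graded algebra with
such a trace, the dual of Connes' operator is a BV operator on $HH^*(\Lambda,\Lambda)$. It
lowers the Hochschild degree by one, and its bracket is the Gerstenhaber bracket
(Tradler~\cite{Tr}; see also \cite[Theorem 1.6]{MeBV}). This is the BV structure in (b)
and (c). Both statements are contained in the next theorem.

\begin{thm}\label{comparison}
Let $X$ be simply connected, with $H^*(X)=\K[y_1,\dots,y_N]$ and $N\geq1$. Then
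$\bH^*(LX)$ and $HH^*(\Lambda,\Lambda)$ are
\begin{enumerate}
\item isomorphic as Gerstenhaber algebras;
\item isomorphic as BV algebras if {\rm(H)} holds;
\item not isomorphic as BV algebras if $\ch\K=2$ and $\det C\neq0$, in particular for
$X=BSO(3)$ and $X=BG_2$ over $\F_2$.
\end{enumerate}
\end{thm}

We first give a direct proof of a known computation (compare \cite[Theorem 12.3]{KM}).

\begin{lem}\label{hochschild}
The BV algebra $HH^*(\Lambda,\Lambda)$ is isomorphic to $(\D,\Delta_0)$.
\end{lem}
\begin{proof}
Put $\eta_i=\xi_i\otimes1-1\otimes\xi_i$. The enveloping algebra of $\Lambda$ is
$\Lambda\otimes\Lambda(\eta_1,\dots,\eta_N)$, and the $\eta_i$ act on $\Lambda$ by zero.
The Ext algebra of an exterior algebra is polynomial on the dual generators. So, as
algebras,
$$
HH^*(\Lambda,\Lambda)=\Lambda\otimes\Ext_{\Lambda(\eta_1,\dots,\eta_N)}(\K,\K)
=\Lambda\otimes\K[v_1,\dots,v_N].
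$$
Here $v_i$ is dual to $\eta_i$. It is the class of the derivation
$\pm\partial/\partial\xi_i$, and has Hochschild degree $1$ and total degree $|y_i|$.

Up to sign, the Gerstenhaber bracket of two derivations is their commutator, and that of a
derivation and a central element is given by evaluation. Choosing the sign of each $v_i$,
we get $\{v_i,\xi_j\}=\delta_{ij}$ and $\{v_i,v_j\}=\{\xi_i,\xi_j\}=0$. The BV operator
kills $\xi_i$, which has Hochschild degree $0$. It sends $v_i$ to an element of $\Lambda$
of degree $|y_i|-1>0$, hence to zero. All these values agree with those of
$(\D,\Delta_0)$. A BV operator is determined by its values and brackets on algebra
generators, so the two operators coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
Parts (1) and (2) follow from Theorem~\ref{structure} and Lemma~\ref{hochschild}.

For (3), let $\kappa:X\to LX$ be the inclusion of the constant loops. Rotation fixes
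them, so $\kappa^*\Delta=0$. In particular $\kappa^*x_i=0$, and Lemma~\ref{dirac} gives
$\kappa^*\I=\det C\neq0$. Hence the unit $\I$ is not in the image of $\Delta$. In
$HH^*(\Lambda,\Lambda)$, however, $1=\Delta_0(v_1\xi_1)$. The determinants for $SO(3)$ and
$G_2$ are nonzero by Example~\ref{examples}.
\end{proof}

\begin{rem}
Part (3) applies to $SO(n)$ for every $n\geq3$. Restriction to the diagonal matrices
embeds $H^*(BSO(n);\F_2)=\F_2[w_2,\dots,w_n]$ in $\F_2[z_1,\dots,z_{n-1}]$, where
$|z_k|=1$. The $w_i$ become the elementary symmetric functions of $z_1,\dots,z_{n-1}$ and
$z_1+\dots+z_{n-1}$. These $n$ elements are distinct, so the extension of fraction fields
is finite and separable, and $W=\det(\partial w_i/\partial z_k)$ is nonzero. The Cartan
formula gives $q_i=\sum_kz_k(\partial w_i/\partial z_k)^2$, whence
$\partial q_i/\partial z_k=(\partial w_i/\partial z_k)^2$. By the chain rule
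$(\det C)\,W=W^2$, so $\det C=W\neq0$.
\end{rem}

\begin{rem}
When $H^*(BG)$ is polynomial, the algebra $S_*(G)$ of singular chains is formal, so that
$HH^*(S_*(G),S_*(G))$ and $HH^*(H_*(G),H_*(G))$ are isomorphic Gerstenhaber algebras
\cite[Section 6]{KM}. Together with this fact, part (1) proves for such groups the
conjecture of Chataur and Menichi, in the form stated in \cite[Conjecture 6.1]{KM}.
\end{rem}

\end{document}
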